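\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\dd{\mathbb{D}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\odd{\mathrm{odd}}
\def\re{\mathrm{Re}\,}

\begin{document}

\title{Stability of the Torelli theorem, uniformly in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Riemann surface is determined by its polarised jacobian. We prove a
version of this theorem that tolerates errors, with constants independent of
the genus. Outside a part of the moduli space of arbitrarily small relative
Weil--Petersson volume, every symplectic near-isometry of period lattices comes,
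up to sign, from a nearly conformal homeomorphism, with a linear bound for the
dilatation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$. The space
$H_1(X,\rr)$ is dual to the space of real harmonic $1$-forms, so the $L^2$-norm
on forms gives it a euclidean norm $\|\cdot\|$, the Hodge norm. The lattice
$H_1(X,\zz)$, with this norm and its intersection form, carries the same
information as the principally polarised jacobian of $X$. For a symplectic
isomorphism $T\colon H_1(X,\zz)\to H_1(Y,\zz)$ we put
\[ \delta(T)=\log\max\{\|T\|,\|T^{-1}\|\} \, , \]
using operator norms. The minimum $d_J(X,Y)$ of $\delta(T)$ over all such $T$ is
the distance between the two jacobians in $\mathcal{A}_g$ induced by the
Kobayashi metric of Siegel space.

On the moduli space $\mathcal{M}_g$ we have the Teichm\"uller distance
$d_{\mathrm{Teich}}(X,Y)$. It is the minimum of $\frac12\log K(f)$ over all
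quasiconformal $f\colon X\to Y$, where $K(f)$ is the maximal dilatation. Such a
map changes Dirichlet integrals by a factor at most $K(f)$, so that
$d_J\leq d_{\mathrm{Teich}}$. Torelli's theorem says that $d_J=0$ forces
$d_{\mathrm{Teich}}=0$. The stability problem asks for an upper bound for
$d_{\mathrm{Teich}}$ in terms of $d_J$.

On a compact set of non-hyperelliptic surfaces of fixed genus, the theorems of
Torelli and Max Noether give a linear bound, but no control of the constant.
The metric study of jacobians of large genus began with Buser and Sarnak
\cite{bs}, and Farb \cite[Problems 4.11 and 4.12]{fa} asked how dense and how
distorted the jacobian locus is in $\mathcal{A}_g$. Its large scale geometry in
fixed genus is studied in \cite{jl}. In towers of covers, metrics pulled back
from Siegel space are compared with the Teichm\"uller and Weil--Petersson
metrics in \cite{mc} and \cite{li}. A related stability theorem, for bordered
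surfaces of fixed genus and their Dirichlet-to-Neumann maps, is proved in
\cite{bk}. We know of no earlier bound for $d_{\mathrm{Teich}}$ in terms of
$d_J$ that is independent of the genus. The obstacle is a global one: an
estimate for the derivative of the period map does not prevent distant surfaces
from having almost equal jacobians.

Our aim is to give such a bound on almost all of moduli space. For every
$\varepsilon>0$ we find a constant $C$ and, for all large $g$, an explicit
subset of $\mathcal{M}_g$ of relative Weil--Petersson volume at least
$1-\varepsilon$, such that
\[ C^{-1}\min\{d_{\mathrm{Teich}}(X,Y),1\}\leq d_J(X,Y)\leq
d_{\mathrm{Teich}}(X,Y) \]
for all $X,Y$ in this subset. The precise result is Theorem \ref{main}.

The proof works at two scales. At scale $\log g$ the surface resembles a graph,
and its short periods resemble the lattice of flows on that graph. Here we
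follow the Torelli theorem for graphs of Caporaso--Viviani \cite{cv} and
Su--Wagner \cite{sw}, which rests on Whitney's work \cite{wh}, and we use the
character argument for MacWilliams' extension theorem for codes. This recovers
the surface up to errors of size $o(\log g)$. Such errors do not affect the
boundary values of functions on large balls. As in Belishev's treatment of the
Calder\'on problem \cite{be}, the multiplication of boundary values then
recovers the conformal structure at scale one.

\section{Tangle-free surfaces} \label{tangle}

We give $X$ its hyperbolic metric, and write $B(x,t)$ for open balls. Following
Monk and Thomas \cite{mt}, we call $X$ \emph{$L$-tangle-free} if every embedded
pair of pants or one-holed torus with geodesic boundary has total boundary
length greater than $2L$. They prove that on such a surface:
\begin{itemize}
\item[(a)] the loops of length less than $L/2$ based at a given point are all
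homotopic to powers of the shortest geodesic loop at that point;
\item[(b)] the primitive closed geodesics of length less than $L/4$ are simple
and have pairwise disjoint embedded collars of width $L/4$.
\end{itemize}

Fix $0<c<1$. Let $\EE_g(c)\subset\mathcal{M}_g$ be the set of
$(c\log g)$-tangle-free surfaces whose systole and first non-zero Laplace
eigenvalue $\lambda_1$ are both at least $c$. For the Weil--Petersson
probability measure, Mirzakhani \cite[Section~4]{mi} showed that the systole is
less than $c$ with probability $O(c^2)$, and that $\lambda_1\geq 1/500$ with
probability tending to $1$ as $g\to\infty$. By \cite{mt}, the probability of
being $(c\log g)$-tangle-free also tends to $1$. Hence for small $c$
\begin{equation} \label{prob}
\liminf_{g\to\infty}\mathrm{Prob}(\EE_g(c))\geq 1-O(c^2) \, .
\end{equation}

From now on all surfaces lie in $\EE_g(c)$ with $g$ large, and $C$ denotes
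various constants depending only on $c$. We put
\[ s=\log g \, , \qquad r=cs/100 \, . \]
By (a), every ball $B(x,10r)$ is isometric to a ball in the hyperbolic plane or
in a hyperbolic cylinder. Moreover, a ball of radius $t\leq 10r$ in the
universal cover contains at most $C(1+t)$ lifts of any given point. Thus
$B(x,t)$ has area at least $\mathrm{e}^t/(Cs)$ for $1\leq t\leq 10r$. For all
$t$ its area is at most $\pi\mathrm{e}^t$.

A primitive closed geodesic $\gamma$ is called \emph{short} if its length
$\ell_\gamma$ is at most $r/10$. We orient each short geodesic. By (b), their
$r$-neighbourhoods are disjoint embedded cylinders. They generate an isotropic
subgroup $\Lambda(X)$ of $H_1(X,\zz)$. Every loop of length at most $r/10$ has
its class in $\Lambda(X)$, and therefore so has every loop contained in a ball
of radius $r/20$.

We shall work with sequences $X=X_n$ of genus tending to infinity, and usually
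drop the index. All limits and asymptotic statements are taken along a fixed
non-principal ultrafilter. A quantity is \emph{negligible} if it is
$O(\mathrm{e}^{-\kappa s})$ for some $\kappa>0$. A \emph{segment} is an oriented
minimising geodesic, and a \emph{polygon} is a closed chain of segments.

\begin{lem} \label{detour}
There is a constant $D=D(c)$ with the following property. Let
$0<\varepsilon<c/100$, and let $Z\subset X$ be a union of $O(1)$ paths of length
$O(s)$. Then any two points $x,x'$ at distance at least $4\varepsilon s$ from
$Z$ are joined by a path of length at most $Ds$ that stays at distance at least
$\varepsilon s-3$ from $Z$. In particular $X$ has diameter at most $Ds$.
\end{lem}

\begin{proof}
Let $N$ be a maximal $1$-separated subset of $X$, and call two points of $N$
adjacent if their distance is at most $3$. For $A\subset N$ let $\partial A$ be
the set of points of $N\setminus A$ adjacent to a point of $A$. Let $\Omega$ be
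the union of the Voronoi cells of the points of $A$, and consider the function
$\max\{0,1-4d(\cdot,\Omega)\}$. Its Dirichlet integral is at most
$C|\partial A|$. It equals $1$ on the balls of radius $1/4$ about $A$, and $0$
on those about $N\setminus A$. As $\lambda_1\geq c$, there is $h=h(c)>0$ with
$|\partial A|\geq h|A|$ whenever $|A|\leq|N|/2$.

The set $N'$ of points of $N$ within $\varepsilon s$ of $Z$ has
$O(s\mathrm{e}^{\varepsilon s})$ elements, whereas
$A_0=N\cap B(x,2\varepsilon s)$ has at least $\mathrm{e}^{2\varepsilon s}/(Cs)$.
So the sets $A_{j+1}=A_j\cup(\partial A_j\setminus N')$ grow by a factor at
least $1+h/2$ until they contain more than half of $N$. This takes at most $Cs$
steps. The same holds for $x'$, and the two final sets meet.
\end{proof}

\section{The Hodge norm}

For complex $1$-forms we put $\|\beta\|^2=\int\beta\wedge*\overline{\beta}$, and
we let $P$ be the orthogonal projection onto the harmonic forms. The Laplacians
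on $1$-forms and on functions have the same non-zero eigenvalues. Hence
\begin{equation} \label{gap}
\|\beta-P\beta\|^2\leq c^{-1}\left(\|d\beta\|^2+\|d{*\beta}\|^2\right) \, .
\end{equation}
Since the systole is at least $c$, we also have the uniform interior estimate
\begin{equation} \label{interior}
\sup_{B(x,1)}|\beta|\leq C\|\beta\|_{L^2(B(x,2))}+
C\sup_{B(x,2)}\left(|d\beta|+|d{*\beta}|\right) \, .
\end{equation}

Let $K_X(x',x)=\sum_k\omega_k(x')\overline{\omega_k(x)}$ be the Bergman kernel,
where the holomorphic forms $\omega_k$ are an orthonormal basis for
$\frac{\mathrm{i}}{2}\int\omega\wedge\overline{\omega'}$. Integration over a
$1$-chain $e$, closed or not, is a functional on harmonic forms. It is therefore
an element of $H_1(X,\rr)$, again denoted by $e$, and we have
\begin{equation} \label{pairing}
\langle e,e'\rangle=\re\int_e\int_{e'}K_X \, .
\end{equation}
The kernel of the unit disc $\dd$ is
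$K_\dd=\pi^{-1}(1-z'\overline{z})^{-2}\,dz'\,d\overline{z}$. Its pointwise norm
is at most $C\mathrm{e}^{-d(z,z')}$. We fix a smooth cut-off function $\chi(t)$
with bounded derivatives, equal to $1$ for $t\leq r-2$ and to $0$ for
$t\geq r-1$.

\begin{lem} \label{kernel}
Fix a lift $\tilde{x}\in\dd$ of $x$. Then $K_X(x',x)$ differs from the sum
\[ \sum_{\tilde{x}'}\chi(d(\tilde{x}',\tilde{x}))\,K_\dd(\tilde{x}',\tilde{x}) \]
over the lifts of $x'$ by an error that is negligible, both uniformly and in
$L^2$ with respect to $x'$. The sum has norm at most $C(1+d)\mathrm{e}^{-d}$,
where $d=d(x,x')$.
\end{lem}

\begin{proof}
The last assertion follows from the bound on the number of lifts. Take
$\tilde{x}=0$. The sum is then the push-forward $\beta$ to $X$ of
$\pi^{-1}\chi\,dz$. By the mean value property, $P\beta$ is $K_X(\cdot,x)$ times
a constant $1+O(\mathrm{e}^{-r})$. The forms $d\beta$ and $d{*\beta}$ are
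bounded by $Cs\mathrm{e}^{-r}$ and are supported on a set of area at most
$\pi\mathrm{e}^r$. Now apply (\ref{gap}), and apply (\ref{interior}) to
$\beta-P\beta$.
\end{proof}

It follows that for a segment $e$ of length $t$ and a short geodesic $\gamma$
\begin{equation} \label{crude}
\|e\|^2\leq Ct \, , \qquad |\langle e,\gamma\rangle|\leq C\ell_\gamma \, .
\end{equation}

\begin{lem} \label{level}
Every $a\in H_1(X,\zz)$ is represented by a union of loops of total length at
most $C\|a\|^2$.
\end{lem}

\begin{proof}
The harmonic Poincar\'e dual of $a$ is $du$ for a map $u\colon X\to\rr/\zz$, and
$\|du\|=\|a\|$. There is an interval $I\subset\rr/\zz$ of length $1/2$ on which
$\mathrm{e}^{2\pi\mathrm{i}t}$ has distance at least $1$ from the mean of
$\mathrm{e}^{2\pi\mathrm{i}u}$. As $\lambda_1\geq c$, the set $u^{-1}(I)$ has
area at most $4\pi^2\|a\|^2/c$. The coarea formula and the Cauchy--Schwarz
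inequality give a regular level set of length at most $C\|a\|^2$.
\end{proof}

\begin{lem} \label{short}
Uniformly in the real coefficients $t_\gamma$ attached to the short geodesics,
\[ \Bigl\|\sum_\gamma t_\gamma\gamma\Bigr\|^2=
\frac{1+o(1)}{\pi}\sum_\gamma t_\gamma^2\ell_\gamma \, . \]
\end{lem}

\begin{proof}
Let $t$ be the signed distance to $\gamma$. On the complete cylinder with core
$\gamma$, the function $\pi^{-1}\arctan\sinh t$ is harmonic, has Dirichlet
integral $\ell_\gamma/\pi$, and equals $\pm\frac12+O(\mathrm{e}^{-|t|})$. Use
$\chi$ to make it equal to $\pm\frac12$ for $|t|\geq r$. Up to sign, its
differential becomes a closed form $\beta_\gamma$ on $X$ dual to $\gamma$, with
$\|\beta_\gamma\|^2=(1+o(1))\ell_\gamma/\pi$ and
$\|d{*\beta_\gamma}\|^2\leq C\ell_\gamma\mathrm{e}^{-r}$. These forms have
disjoint supports. Apply (\ref{gap}) to $\sum t_\gamma\beta_\gamma$.
\end{proof}

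For any base points $x_n$, the pointed surfaces $(X_n,x_n)$ converge to a
surface $M$ which is a disc $\{|w|<1\}$ or an annulus $\{a<|w|<1\}$ with
$0<a<1$. We say that forms $\beta_n$ on $X_n$ converge \emph{strongly} to an
$L^2$-form $\beta$ on $M$ if they converge locally in $L^2$ and
$\|\beta_n\|\to\|\beta\|$. Let $k_x$ be the form $K_X(\cdot,x)$ scaled to have
norm one. It is defined up to a constant of modulus one, and we use the same
notation on $M$.

\begin{lem} \label{strong}
If $\beta_n\to\beta$ strongly and $\beta$ is harmonic, then $P\beta_n\to\beta$
strongly. In particular every holomorphic $L^2$-form on $M$ is a strong limit of
holomorphic forms. If $x'_n\to x'\in M$, then $k_{x'_n}\to k_{x'}$ strongly.
\end{lem}

\begin{proof}
Cut $\beta$ off outside a large fixed ball, using a function of bounded
gradient. The resulting form lives on $X_n$, is close to $\beta_n$, and has
small differential and codifferential. So the first assertion follows from
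(\ref{gap}). By Lemma \ref{kernel} the forms $K_{X_n}(\cdot,x'_n)$ have
uniformly small $L^2$-norm outside large balls, and hence converge strongly. By
the second assertion their limit has the reproducing property on $M$.
\end{proof}

\section{Limits of period lattices}

Let $\XX$ be the ultralimit of the metric spaces $(X_n,d/s)$. It is a geodesic
space of finite diameter. A rescaled limit of hyperbolic planes is an
$\rr$-tree. So is a rescaled limit of cylinders with cores of length $o(s)$, as
these are $o(s)$-hyperbolic in Gromov's sense. If the cores have length
comparable to $s$, the limit is an $\rr$-tree modulo a translation, that is, a
circle with trees attached. Every ball of radius $2r/s=c/50$ in $\XX$ is
isometric to a ball in one of these spaces.

Thus $\XX$ is locally an $\rr$-tree. There are infinitely many directions at
each point, because distinct rays from a point, or perpendicular to a core,
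diverge. We call the limit of $x_n$ \emph{exceptional} if the injectivity radius
at $x_n$ is $o(s)$. Such an $x_n$ is within $o(s)$ of a closed geodesic of
length $o(s)$. Hence distinct exceptional points are at distance at least $r/s$.

Arcs and circles in $\XX$ are always embedded. An arc is a finite concatenation
of arcs that are the unique geodesics between their ends, and these are limits
of segments. A finite union of arcs is a finite metric graph; we simply call it
a \emph{graph}.

\begin{lem} \label{extend}
Let $e_1,\ldots,e_k$ be disjoint arcs in a graph $\Gamma$. There is a circle
whose intersection with $\Gamma$ is $e_1\cup\dots\cup e_k$, and whose length
outside $\Gamma$ is at most $k(D+1)$.
\end{lem}

\begin{proof}
Let $p\neq q$ be points of $\Gamma$. Leave $p$ and $q$ along small arcs in
directions not belonging to $\Gamma$. By Lemma \ref{detour}, the far ends of
these arcs are joined by a path of length at most $D$ that avoids $\Gamma$. So
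there is an arc from $p$ to $q$, of length at most $D+1$, that meets $\Gamma$
only in its ends. Use this $k$ times to join the $e_i$ cyclically, adding each
new arc to $\Gamma$.
\end{proof}

Let $\HH(X)$ be the space of sequences $a_n\in H_1(X_n,\rr)$ with
$\|a_n\|^2=O(s)$, modulo those with $\|a_n\|^2=o(s)$. We give it the inner
product $\lim\frac{\pi}{s}\langle a_n,b_n\rangle$. Let $L(X)$ be the subgroup
coming from integral sequences.

\begin{lem} \label{overlap}
Let segments $e_n,e'_n$ converge to $e,e'$ in $\XX$. Their inner product in
$\HH(X)$ is the length of $e\cap e'$, counted with sign according to the
orientations.
\end{lem}

\begin{proof}
There are finitely many exceptional points on $e\cup e'$. By (\ref{crude}),
deleting subsegments of length $\varepsilon s$ about them changes both sides by
$O(\sqrt{\varepsilon})$. We may therefore assume that the injectivity radius
along the segments is at least a fixed multiple of $s$, and subdivide into pieces
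that are much shorter than this. Two pieces with disjoint limits contribute zero
by Lemma \ref{kernel}. Two pieces $[p,q]$ and $[p',q']$ whose limits meet lie
well inside an embedded disc, and there Lemma \ref{kernel} allows us to replace
$K_X$ by $K_\dd$ in (\ref{pairing}). Using
\[ \cosh^2\frac{d(z,z')}{2}=\frac{|1-z'\overline{z}|^2}{(1-|z|^2)(1-|z'|^2)} \]
we find
\[ \pi\,\re\int_p^q\int_{p'}^{q'}K_\dd=
\frac{d(p,q')+d(q,p')-d(p,p')-d(q,q')}{2}+O(1) \, . \]
In a tree, the fraction on the right is the signed length of the overlap.
\end{proof}

So the integral $1$-chains on graphs in $\XX$ embed in $\HH(X)$. The square of
the norm of a chain is the integral of the square of its multiplicity. The group
$Z(\XX)$ of cycles is generated by oriented circles, and lies in $L(X)$. The
short geodesics may contribute further elements of $L(X)$, but the next lemma
tells these apart. We call $v\in L(X)\setminus\{0\}$ \emph{irreducible} if it is
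not a sum of two non-zero elements of $L(X)$ with non-negative inner product.

\begin{lem} \label{irreducible}
The irreducible elements of $L(X)$ generate $Z(\XX)$.
\end{lem}

\begin{proof}
Let $v\in L(X)$ and let $\sigma$ be a circle. Represent $v$ by loops as in Lemma
\ref{level}. All but $O(1)$ of them have length at most $r/10$. Cut the others
into $O(1)$ pieces of length at most $r/20$, and replace each piece by a segment.
This shows that $v$ is the sum of a cycle $z_0\in Z(\XX)$ and a sequence
$\sum k_\gamma\gamma$ in $\Lambda(X)$. By Lemma \ref{short} we have
$\sum k_\gamma^2\ell_\gamma=O(s)$.

Represent $z_0$ and $\sigma$ by $O(1)$ segments. Only $O(1)$ short geodesics
come within $r/2$ of these segments. Those among them with
$\lim\ell_\gamma/s>0$ give elements $k_\gamma\gamma$ of $Z(\XX)$, which we add
to $z_0$. The other nearby ones have $|k_\gamma|\ell_\gamma=o(s)$, so they are
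orthogonal in $\HH(X)$ to the segments by (\ref{crude}). The sum of the distant
terms is orthogonal to the segments by Lemma \ref{kernel}. With Lemma
\ref{short} we obtain
\[ v=z+\lambda \, , \qquad z\in Z(\XX) \, , \qquad
\langle\lambda,z\rangle=\langle\lambda,\sigma\rangle=0 \, , \]
where $\lambda$ is represented by a sequence in $\Lambda(X)$.

As multiplicities are integers, $\langle\sigma,z\rangle\leq\langle z,z\rangle$,
with equality only for $z=0$ and $z=\sigma$. Hence
$\langle v,\sigma-v\rangle\geq 0$ forces $v=0$ or $v=\sigma$. So circles are
irreducible.

Conversely, let $v$ be irreducible. Then $v=z$ or $v=\lambda$. In the second
case $v$ is represented by a sum $\sum k_\gamma\gamma$ to which Lemma
\ref{short} applies. If the largest $k_\gamma^2\ell_\gamma$ were $o(s)$, we
could split $v$ into two non-zero orthogonal parts. So the largest term is
non-zero in $\HH(X)$, and by irreducibility it equals $v$. If $|k_\gamma|\geq 2$
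we could split $k_\gamma$ into two nearly equal integers. So $k_\gamma=\pm 1$
and $v\in Z(\XX)$.
\end{proof}

For the rest of this section we are given a second sequence $Y=Y_n$, with limit
$\YY$, and symplectic isomorphisms $T=T_n\colon H_1(X,\zz)\to H_1(Y,\zz)$ with
$\delta(T)\to 0$. They induce an isometry $U$ from $\HH(X)$ onto $\HH(Y)$. It
maps $L(X)$ onto $L(Y)$, and hence, by Lemma \ref{irreducible}, it maps $Z(\XX)$
onto $Z(\YY)$.

\begin{prop} \label{whitney}
After replacing $T$ by $-T$ if necessary, there is a bijective isometry
$\Phi\colon\XX\to\YY$ such that $Ue=\Phi(e)$ for every oriented arc $e$.
\end{prop}

\begin{proof}
Graphs in $\XX$, including the empty one, form a Boolean ring if we disregard
finite sets. Write $|\Gamma|$ for the length of $\Gamma$. For $z\in Z(\XX)$ let
$\odd(z)$ be the graph on which $z$ has odd multiplicity. The graphs of this
form are exactly those with even valences. By Lemma \ref{extend} each arc is the
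intersection of two circles, so these graphs generate the ring. Choosing an
eulerian orientation of $\odd(z)$ we see that
\[ |\odd(z)|=\min_{z'\in Z(\XX)}\|z+2z'\|^2 \, . \]
Hence $|\odd(Uz)|=|\odd(z)|$. Given $z_1,\ldots,z_k$ and a non-zero
$\epsilon\in\{0,1\}^k$, the graph on which the $z_i$ have parities $\epsilon_i$
has length
\[ -2^{1-k}\sum_{v\in\{0,1\}^k}(-1)^{v\cdot\epsilon}\,
\bigl|\odd\bigl(\textstyle\sum_i v_iz_i\bigr)\bigr| \, . \]
The same formula holds for the $Uz_i$. Therefore $\odd(z)\mapsto\odd(Uz)$
extends to a length-preserving isomorphism $\Psi$ of Boolean rings. It preserves
circles, since these are the minimal non-empty graphs with even valences.

The ultrafilters of the ring correspond to the directions at the points of
$\XX$. Indeed, an ultrafilter contains an arc, and repeated bisection singles out
a point of this arc and a side of that point. So $\Psi$ induces a bijection of
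directions. By Lemma \ref{extend}, three distinct directions have the same base
point if and only if no circle contains all three. As each point has at least
three directions, $\Psi$ induces a bijection $\Phi\colon\XX\to\YY$. The valence
of a graph $\Gamma$ at $x$ equals the valence of $\Psi(\Gamma)$ at $\Phi(x)$. In
particular $\Psi(\Gamma)=\Phi(\Gamma)$.

If $e$ is a geodesic from $x$ to $x'$, then $\Phi(x)$ and $\Phi(x')$ are the only
points of odd valence of $\Psi(e)$. They are thus joined in $\Psi(e)$, and
$d(\Phi(x),\Phi(x'))\leq|e|=d(x,x')$. By symmetry $\Phi$ is an isometry.

Let $\sigma$ be an oriented circle. The cycle $U\sigma$ is odd on $\Phi(\sigma)$
and has squared norm $|\sigma|$, so $U\sigma=\pm\Phi(\sigma)$. Two circles that
are not orthogonal get the same sign. Given any two circles, choose disjoint
arcs of different lengths, one on each. Lemma \ref{extend} gives a third circle
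which meets their union in just these arcs, and which is therefore orthogonal to
neither. So the sign is constant, and we may take it to be positive.

Finally, let $e$ be an arc. By Lemma \ref{extend} there are circles
$\sigma_1,\sigma_2,\ldots$ of bounded length, any two of which intersect exactly
in $e$. Oriented along $e$, their averages converge to $e$ in $\HH(X)$, and those
of their images converge to $\Phi(e)$. Hence $Ue=\Phi(e)$.
\end{proof}

We now return from the limit to the surfaces. If $G\colon X\to Y$ is any map and
$\sigma$ is a polygon in $X$, we write $G\sigma$ for a polygon through the
images of its vertices.

\begin{prop} \label{coarse}
There are maps $G\colon X\to Y$ and numbers $10\leq m=o(s)$ such that
\[ |d(Gx,Gx')-d(x,x')|\leq m \quad\text{for all } x,x'\in X \, , \]
and such that every point of $Y$ is within $m$ of $G(X)$. Moreover $H_1(X,\zz)$
is generated by polygons $\sigma$, with sides of length at most $r/100$, for
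which
\[ T\sigma\equiv G\sigma \pmod{\Lambda(Y)} \, . \]
\end{prop}

\begin{proof}
For each $x\in X$ choose a segment $e_x$ of length $r/2$ starting at $x$. Among
the paths $p$ in $Y$ made of two segments, choose one for which $\|Te_x-p\|$ is
minimal. Let $Gx$ be its initial point.

Suppose that $x_n\to x$ and $e_{x_n}\to e$ in $\XX$. The geodesic $\Phi(e)$ lies
in a ball modelled on a tree, or on a circle with trees attached. Cutting it, if
necessary, at the midpoint of its intersection with that circle, we obtain two
pieces that are the unique geodesics between their ends. So $\Phi(e)$ is a limit
of competing paths. As $Ue=\Phi(e)$, the limit of the minimising paths equals
$\Phi(e)$ in $\HH(Y)$, and hence as a chain. Comparing boundaries gives
$Gx_n\to\Phi(x)$. Since this holds for all sequences $x_n$, the first two
assertions follow.

The group $H_1(X,\zz)$ is generated by triangles. Subdivide each of them into
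$O(1)$ sides of length at most $r/100$, and take any sequence $\sigma_n$ of the
resulting polygons. Further subdivision changes $G\sigma_n$ by loops in balls of
radius $r/20$, hence by elements of $\Lambda(Y)$. So we may assume that the
limits of the sides are the unique geodesics between their ends. Then
$T\sigma_n$ and $G\sigma_n$ agree in $\HH(Y)$. By Lemma \ref{level} their
difference is represented by loops of total length $o(s)$, and so lies in
$\Lambda(Y)$.
\end{proof}

\section{Main result}

We keep the sequences $X,Y,T,G$ of the previous section. Let $T^*$ be the
transpose of $T$, acting on complex harmonic forms. If $\omega$ is holomorphic
and $T^*\omega=\omega'+\overline{\omega''}$ with $\omega',\omega''$ holomorphic,
then
\[ \|\omega'\|^2-\|\omega''\|^2=\|\omega\|^2 \, , \qquad
\|\omega'\|^2+\|\omega''\|^2\leq\mathrm{e}^{2\delta(T)}\|\omega\|^2 \, , \]
the first because $T$ is symplectic. So $T^*$ preserves the type of a form up to
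an operator of norm $o(1)$.

The map $G$ need not be continuous, but we can still pull back along it. Let
$\{p_i\}$ be a maximal $1$-separated subset of $X$. Let $\rho_i$ be a smooth
partition of unity with bounded gradients, with $\rho_i$ supported in
$B(p_i,2)$. For a function $b$ and a $1$-form $\beta$ on $Y$ we put
\[ b^\sharp=\sum_i b(Gp_i)\rho_i \, , \qquad
\beta^\sharp=\sum_{i,j}\Bigl(\int_{[Gp_i,Gp_j]}\beta\Bigr)\rho_i\,d\rho_j \, , \]
integrating along chosen segments. If $\beta=db$ on $B(Gp,3m)$, then
$\beta^\sharp=d(b^\sharp)$ near $p$. We also put
\[ \|\beta\|_*^2=\int_Y\sup_{B(y,1)}|\beta|^2\,dy \, . \]

\begin{lem} \label{pullback}
We have $\|\beta^\sharp\|\leq\mathrm{e}^{o(s)}\|\beta\|_*$. If $\beta$ is closed
and its periods on $\Lambda(Y)$ vanish, then $\beta^\sharp$ is closed and
$P\beta^\sharp=T^*P\beta$.
\end{lem}

\begin{proof}
We have $|\beta^\sharp(p)|\leq Cm\sup_{B(Gp,3m)}|\beta|$. For a given $y$, the
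points $p$ with $d(Gp,y)\leq 3m+1$ lie in a ball of radius $O(m)$, which has
area $\mathrm{e}^{o(s)}$. The estimate follows.

Under the further hypothesis, $\beta$ has a primitive $b$ on every ball of radius
$r/20$, so $\beta^\sharp$ is closed. Its integral over a segment $[p,q]$ of
length at most $r/100$ is $b^\sharp(q)-b^\sharp(p)$. The difference
$b^\sharp(p)-b(Gp)$ does not depend on the local primitive. Summing over the
sides of a polygon $\sigma$ as in Proposition \ref{coarse}, we get
$\int_\sigma\beta^\sharp=\int_{G\sigma}\beta=\int_{T\sigma}\beta$.
\end{proof}

The next proposition passes from scale $s$ to scale one.

\begin{prop} \label{local}
Let $y_n\in Y_n$ be arbitrary, with pointed limit $M$. There are points
$x_n\in X_n$ with $d(Gx_n,y_n)=o(s)$, with pointed limit $M'$, and a
biholomorphic map $V\colon M'\to M$ with the following property. If holomorphic
forms $\omega_n$ on $Y_n$ converge strongly to $\omega$ on $M$, then
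$T^*\omega_n$ converges strongly to $V^*\omega$.
\end{prop}

\begin{proof}
We regard $M$ as a plane domain with coordinate $w$, and write $y=y_n$.

\emph{Step 1: a coordinate function on a large ball.} We construct smooth maps
$W\colon B(y,2r)\to\overline{M}$ such that
\begin{itemize}
\item[(i)] $|dW|\leq\mathrm{e}^{o(s)-d(y,\cdot)}$;
\item[(ii)] $W$ has values in $\partial M$ outside a ball of radius $o(s)$ about
$y$;
\item[(iii)] $W\to w$ locally uniformly, and $dW\to dw$ strongly.
\end{itemize}

Suppose that $M$ is the annulus $\{a<|w|<1\}$. Then the ball lies in a cylinder
$\{a_n<|w|<1\}$ with $a_n\to a$, and $y$ is at bounded distance from the core.
Put $W=\lambda(|w|)\,w/|w|$. Here $\lambda\colon[a_n,1]\to[a,1]$ has bounded
derivative, tends smoothly to the identity on compact subsets of $(a,1)$, and
equals $a$ and $1$ within $1/s$ of the respective ends.

Suppose that $M$ is the disc, and let $w$ be a coordinate on the universal cover
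centred above $y$. The ball lies in the quotient of $\dd$ by a cyclic group. The
Dirichlet domain of this group is $\dd$ with at most two half-planes removed,
and their distance from $0$ tends to infinity. Choose $\varepsilon\to 0$ with
$\varepsilon\geq 1/s$, such that these half-planes lie within euclidean distance
$\varepsilon$ of two points $\zeta_1,\zeta_2\in\partial\dd$. Let $\tau$ be a
logarithmic cut-off, equal to $1$ within $\varepsilon$ of the $\zeta_j$ and to
$0$ at distance at least $\sqrt{\varepsilon}$ from both. Its euclidean gradient
is $O(1/\varepsilon)$ and its Dirichlet integral is $O(1/|\log\varepsilon|)$.
Let $\lambda\colon[0,1]\to[0,1]$ have bounded derivative, with $\lambda(t)=t$
for $t\leq 1-2\varepsilon$ and $\lambda(t)=1$ for $t\geq 1-\varepsilon$. With a
bounded continuous branch of $\arg w$ on the support of $\tau$, put
\[ W=\lambda(|w|)\exp\left(\mathrm{i}(1-\tau)\arg w\right) \, . \]
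This equals $1$ near the sides of the Dirichlet domain, so it descends to the
ball. Properties (i)--(iii) hold in both cases.

\emph{Step 2: transport by $T^*$.} By a test function $u$ we mean $w^k$ with
$k\geq 1$ if $M$ is the disc, and $w^k$ with $k\neq 0$ or $\log|w|$ if $M$ is an
annulus. We extend $u$ from $\overline{M}$ to a bounded Lipschitz function on
$\cc$. Put $F=u\circ W$, $\chi_Y=\chi(d(y,\cdot))$ and
$\theta_u=P(\chi_Y\,dF)$. By (iii) and Lemma \ref{strong}, $\theta_u\to du$
strongly.

Choose $x^0\in X$ with $d(Gx^0,y)\leq m$. Put $\Omega=B(x^0,r)$,
$\varrho=d(x^0,\cdot)$ and $\chi_X=\chi(\varrho)$. Fix a Lipschitz map
$\Pi\colon\cc\to\cc$ which near $\partial M$ is the radial projection onto
$\partial M$, and put $F'=u\circ\Pi\circ W^\sharp$. By (i), (ii) and Proposition
\ref{coarse}, the map $\Pi\circ W^\sharp$ has values in $\partial M$ near
$\partial\Omega$, and on $\Omega$ we have
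\begin{equation} \label{decay}
|F'-F^\sharp|+|dF'|+|dF^\sharp|\leq\mathrm{e}^{o(s)-\varrho} \, .
\end{equation}
Let $V_u$ be the harmonic function on $\Omega$ with the boundary values of $F'$,
in the sense that $\psi=V_u-F'$ lies in the Sobolev space $H^1_0(\Omega)$. Then
$|V_u|\leq\max_{\partial M}|u|$. Extending $dV_u$ by zero, we claim that
\begin{equation} \label{transport}
\|dV_u-T^*\theta_u\|\to 0 \, .
\end{equation}

As $\Omega$ has less than half the area of $X$ and $\lambda_1\geq c$, we have
\begin{equation} \label{poincare}
\|\phi\|\leq C\|d\phi\| \quad\text{for } \phi\in H^1_0(\Omega) \, .
\end{equation}
We use this in an Agmon estimate. Put $E=\mathrm{e}^{\kappa\varrho}$. Since
$dV_u$ is orthogonal to $d(E^2\psi)$,
\[ \|E\,d\psi\|^2\leq 2\kappa\|E\,d\psi\|\,\|E\psi\|+
\|E\,dF'\|\left(\|E\,d\psi\|+2\kappa\|E\psi\|\right) \, . \]
By (\ref{poincare}) we also have
$\|E\psi\|\leq C\|E\,d\psi\|+C\kappa\|E\psi\|$. For a small fixed
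$0<\kappa<1/2$, these two inequalities and (\ref{decay}) give
\begin{equation} \label{agmon}
\|E\,dV_u\|+\|E\psi\|\leq C\|E\,dF'\|\leq\mathrm{e}^{o(s)} \, .
\end{equation}
Write $\approx$ for equality up to a form of negligible $L^2$-norm. By
(\ref{agmon}), the form $\chi_X\,dV_u$ has negligible differential and
codifferential. Also $\chi_X\,d(V_u-F^\sharp)$ differs from an exact form by the
negligible form $(V_u-F^\sharp)\,d\chi_X$. Finally $\chi_X\,dF^\sharp$ and
$(\chi_Y\,dF)^\sharp$ agree where $\varrho\leq r/2$, and both are bounded by
$\mathrm{e}^{o(s)-\varrho}$. With (\ref{gap}) we obtain
\begin{equation} \label{chain}
dV_u\approx P(\chi_X\,dV_u)\approx P(\chi_X\,dF^\sharp)\approx
P(\chi_Y\,dF)^\sharp \, .
\end{equation}

Next we correct $\chi_Y\,dF$ so that Lemma \ref{pullback} applies. Let $\xi$ be
its coexact part. Then $d\xi=d\chi_Y\wedge dF$, so $\|\xi\|_*$ is negligible by
(i), (\ref{gap}) and (\ref{interior}). For a short geodesic $\gamma$ of $Y$ put
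$q_\gamma=\int_\gamma(\chi_Y\,dF-\xi)$. If $\chi_Y=1$ on $\gamma$, the first
term integrates to zero. Otherwise $\gamma$ avoids $B(y,r/2)$, and outside this
ball $\chi_Y\,dF$ has negligible $\|\cdot\|_*$-norm. As the collars are
disjoint, $\sum|q_\gamma|^2/\ell_\gamma$ is negligible. By Lemma \ref{short} and
duality, there is a harmonic form $\eta$ of negligible norm with periods
$q_\gamma$. By (\ref{interior}), $\|\eta\|_*$ is negligible as well. The form
$\beta=\chi_Y\,dF-\xi-\eta$ is closed and has no periods on $\Lambda(Y)$. So
Lemma \ref{pullback} gives
\[ P(\chi_Y\,dF)^\sharp\approx P\beta^\sharp=T^*(\theta_u-\eta)\approx
T^*\theta_u \, . \]
Together with (\ref{chain}) this proves (\ref{transport}). In particular
$\|dV_u\|$ tends to the norm of $du$ on $M$, and
$\|\overline{\partial}V_u\|\to 0$ if $u$ is holomorphic.

\emph{Step 3: the base points.} We find $x_n\in B(x^0,r/2)$ such that $V_w(x_n)$
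converges to a point of $M$, and not of $\partial M$.

Let $M$ be an annulus. There are points at distance $r/4$ from $y$ where $|W|=a$,
and others where $|W|=1$. They lie within $m$ of $G(X)$. By (\ref{decay}),
(\ref{agmon}) and the mean value property, $|V_w|$ takes values $a+o(1)$ and
$1+o(1)$ on $B(x^0,r/2)$. So it takes the value $\sqrt{a}$ there.

Let $M$ be the disc. Then $1-|V_w|^2$ is a bounded function in $H^1_0(\Omega)$,
and $|V_w|^2$ has Laplacian $2|dV_w|^2$. Hence
\[ 2\int_\Omega(1-|V_w|^2)|dV_w|^2=\int_\Omega\bigl|d|V_w|^2\bigr|^2=
2\int_\Omega|V_w|^2|dV_w|^2+o(1) \, , \]
where the second equality uses $\|\overline{\partial}V_w\|\to 0$. The measure
$|dV_w|^2$ has mass tending to $2\pi$. By (\ref{agmon}), all but a negligible
part of it lies in $B(x^0,r/2)$. So $|V_w|^2\leq 2/3$ at some point of this
ball.

\emph{Step 4: the limit.} Based at $x_n$, the functions $V_u$ converge to bounded
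harmonic functions $v_u$ on $M'$. These are holomorphic when $u$ is. Put
$V=v_w$.

Let $u_1,\ldots,u_k$ be test functions, and let $\Theta$ be a smooth function
with $\Theta(u_1,\ldots,u_k)=0$ on $\partial M$. Then
$\Theta(V_{u_1},\ldots,V_{u_k})$ lies in $H^1_0(\Omega)$ and has bounded
Dirichlet integral. By (\ref{poincare}), its limit
$\Theta(v_{u_1},\ldots,v_{u_k})$ is square integrable for hyperbolic area. This
limit also has bounded gradient, so it tends to zero at infinity in $M'$.

The maximum principle now gives $v_{w^k}=V^k$ for $k>0$, and in the case of the
annulus also $v_{w^{-k}}V^k=1$. As $|v_w|\leq 1$ and $|v_{1/w}|\leq 1/a$, it
follows that $V$ has values in $\overline{M}$. For the annulus, the relation
$\exp(2\log|w|)=|w|^2$ shows in the same way that the harmonic function
$v_{\log|w|}-\log|V|$ vanishes. Thus $v_u=u\circ V$ for every test function.

Taking for $\Theta$ an equation of $\partial M$, we see that $V$ tends to
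$\partial M$ at infinity. By Step 3 it is not constant. So $V\colon M'\to M$ is
a proper holomorphic map. Its Dirichlet integral is at most that of $w$, so it
has degree one. As $V$ is not constant, (\ref{agmon}) shows that
$d(x_n,x^0)=o(s)$.

By (\ref{transport}), $T^*\theta_u\to V^*du$ locally. Taking parts of type
$(1,0)$, we see that $T^*\omega_n\to V^*\omega$ locally whenever
$\omega=\partial u$. These forms span a dense subspace of the holomorphic
$L^2$-forms on $M$, so the same holds for all $\omega$. The convergence is strong
because $\|T^*\omega_n\|\to\|\omega\|=\|V^*\omega\|$.
\end{proof}

We can now prove our main theorem.

\begin{thm} \label{main}
For every $0<c<1$ there are positive constants $g_0$, $\delta_0$ and $C$ with the
following property. Let $g\geq g_0$, let $X,Y\in\EE_g(c)$, and let
$T\colon H_1(X,\zz)\to H_1(Y,\zz)$ be a symplectic isomorphism with
$\delta(T)\leq\delta_0$. Then there is a quasiconformal homeomorphism
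$f\colon X\to Y$ with
\[ T=\pm f_* \qquad\text{and}\qquad \tfrac12\log K(f)\leq C\,\delta(T) \, . \]
\end{thm}

\begin{proof}
Otherwise there is, for every $n$, a counterexample with $g\geq n$,
$\delta(T)\leq 1/n$ and $C=n$. We apply the preceding results to this sequence,
with the sign of $T$ fixed by Proposition \ref{whitney}.

We first construct a nearly isometric diffeomorphism. For $y\in Y$ let $h(y)$ be
a point $x\in X$ at which $|\langle T^*k_y,k_x\rangle|$ is maximal. Take $y_n$,
$x_n$ and $V$ as in Proposition \ref{local}, and let $y'_n\to y'\in M$. By that
proposition and Lemma \ref{strong}, $T^*k_{y'_n}$ converges strongly to
$k_{V^{-1}(y')}$. Consider the limit of
$|\langle T^*k_{y'_n},k_{x'_n}\rangle|$ for a sequence $x'_n\in X_n$. It is $1$
if $x'_n\to V^{-1}(y')$. It is less than $1$ if $x'_n$ converges to another point
of $M'$, since the ratio of the forms $w\,dw$ and $dw$ separates points. It is
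$0$ if $d(x'_n,x_n)\to\infty$, since the two forms then concentrate far apart.
Hence $h(y'_n)\to V^{-1}(y')$.

The sequence $y_n$ was arbitrary, and $V$ is a hyperbolic isometry. So, uniformly
in $y$, we have $d(Gh(y),y)=o(s)$, and on $B(y,c/4)$ the map $h$ is within $o(1)$
of an orientation-preserving isometric embedding $I_y$. Let $y_j$ run through a
maximal $c/100$-separated subset of $Y$. Take a partition of unity with bounded
gradients subordinate to the balls $B(y_j,c/50)$. When two of these balls meet,
the corresponding isometries are $C^0$-close on a ball of definite size, and
therefore $C^1$-close. The weighted centre of mass \cite{ka} of the $I_{y_j}$ is
thus a smooth map $Y\to X$ that is locally $o(1)$-close to them in $C^1$. It is
a covering between surfaces of the same genus, hence a diffeomorphism. Its
inverse $f$ preserves orientation, is $(1+o(1))$-bi-Lipschitz, and satisfies
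$\sup_x d(f(x),Gx)=o(s)$.

Next we show that $T=f_*$. For the polygons $\sigma$ of Proposition \ref{coarse},
the cycles $f(\sigma)$ and $G\sigma$ differ by loops in balls of radius $r/20$.
So the symplectic automorphism $S=Tf_*^{-1}$ of $H_1(Y,\zz)$ has the form
$1+N$, where $N$ has image in $\Lambda(Y)$. Moreover $\delta(S)\to 0$. As $S$ is
symplectic, the kernel of $N$ is the symplectic complement of its image. As
$\Lambda(Y)$ is isotropic, it follows that $N^2=0$. Hence
\[ 2\|a\|^2+2\|Na\|^2=\|Sa\|^2+\|S^{-1}a\|^2\leq
2\mathrm{e}^{2\delta(S)}\|a\|^2 \, , \]
and $\|N\|\to 0$. Write $Na=\sum_\gamma n_\gamma(a)\gamma$, summing over the
short geodesics. By Lemma \ref{short}, the $n_\gamma$ are well-defined integral
cohomology classes whose Hodge norms tend to zero uniformly. By Lemma
\ref{level}, their Poincar\'e duals are represented by loops shorter than the
systole. So they vanish, and $T=f_*$.

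It remains to bound the dilatation. Replace $f$ by the Teichm\"uller map in its
homotopy class. It is not conformal, as we are dealing with counterexamples. Its
Beltrami coefficient is $t\mu$, where $0<t\to 0$ and $\mu=\overline{q}/|q|$ for a
holomorphic quadratic differential $q$. Let $\nu$ be the harmonic Beltrami
differential that has the same pairings as $\mu$ with all holomorphic quadratic
differentials. Pairing with $q$ shows that $\|\nu\|_\infty\geq 1$.

Base $X$ at a point where $|\nu|$ is maximal. Then $\nu/\|\nu\|_\infty$ converges
to a non-zero bounded harmonic Beltrami differential $\nu_\infty$ on the limit
disc or annulus. This is the conjugate of a holomorphic function divided by a
radial weight. So some Laurent monomial $w^k\,dw^2$ pairs non-trivially with
$\nu_\infty$. By polarisation, there is a holomorphic $L^2$-form $\omega_\infty$
with $\int\nu_\infty\omega_\infty^2>0$. By Lemma \ref{strong}, it is a strong
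limit of holomorphic forms $\omega=\varphi\,dz$ on $X$. Hence, for some $b>0$
independent of $n$,
\[ \re\int_X\mu\varphi^2\,dx\,dy=\re\int_X\nu\varphi^2\,dx\,dy\geq
b\int_X|\varphi|^2\,dx\,dy=b\,\|\re\omega\|^2 \, . \]
The closed form $(f^{-1})^*\re\omega$ on $Y$ has squared norm
\[ \frac{1}{1-t^2}\int_X\left((1+t^2)|\varphi|^2-2t\,\re(\mu\varphi^2)\right)
dx\,dy \, , \]
and its harmonic part has at most this squared norm. Therefore
\[ \mathrm{e}^{-2\delta(T)}\leq\frac{1-2bt+t^2}{1-t^2} \, , \]
so that $\delta(T)\geq bt-O(t^2)$. Since $\frac12\log K(f)=t+O(t^3)$, we obtain
$\frac12\log K(f)\leq 2\delta(T)/b$. This contradicts the choice of our
sequence.
\end{proof}

\begin{cor}
For every $\varepsilon>0$ there are constants $c$ and $C$ such that, for all
large $g$, the set $\EE_g(c)$ has Weil--Petersson probability at least
$1-\varepsilon$, and
\[ C^{-1}\min\{d_{\mathrm{Teich}}(X,Y),1\}\leq d_J(X,Y)\leq
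d_{\mathrm{Teich}}(X,Y) \]
for all $X,Y\in\EE_g(c)$.
\end{cor}

\begin{proof}
Choose $c$ by (\ref{prob}). If $d_J(X,Y)\leq\delta_0$, apply Theorem
\ref{main}. Otherwise the first inequality holds as soon as $C\geq 1/\delta_0$.
\end{proof}

\begin{remark}
Some surfaces have to be excluded, even in fixed genus $g\geq 3$. The derivative
of the period map has a kernel along the hyperelliptic locus, so no linear bound
holds there. When a separating curve is pinched, the limiting jacobian forgets
the points of attachment, so $d_J$ can tend to zero while $d_{\mathrm{Teich}}$
does not. We do not know whether it is enough to assume that just one of $X$ and
$Y$ lies in $\EE_g(c)$. The proof gives no explicit values for $g_0$, $\delta_0$
or $C$.
\end{remark}

\end{document}
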